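\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\bes}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[Exact energy asymptotics]{Exact energy asymptotics for the damped wave equation with H\"older-like damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider waves on a product manifold, with damping comparable to the $\beta$th power of the distance to an undamped region. For translation invariant damping on the torus, Datchev and Kleinhenz obtained the decay rate $t^{-\frac{\beta+2}{\beta+3}}$. We show that this is the exact rate in every dimension, with no invariance or regularity of the damping. Under their hypotheses, and for a class of more general dampings, we then find the leading term of the solution operator and the sharp constant in the decay estimate. On the torus, for even invariant damping, we give a necessary and sufficient condition for the rescaled decay to have a limit. We also show that the constant is given by the averaged damping when $\beta>0$, but not when $\beta=0$.
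\end{abstract}

\maketitle

\section{Introduction}

Let $M=X_x\times Y_y$ be a product of closed connected Riemannian manifolds of positive dimension. Given $0\le W\in L^\infty(M)$, consider the damped wave equation and its energy,
\[
\partial_t^2v+W\partial_tv-\Delta v=0,\qquad (v,\partial_tv)|_{t=0}=U=(v_0,v_1),\qquad
\mathcal E(t)=\int_M|\nabla v(t)|^2+|\partial_tv(t)|^2 .
\]
The solution operator $S(t)$ is a contraction on the energy space $\mathcal H=(H^1(M)/\Cb)\times L^2(M)$, normed so that $\|S(t)U\|^2=\mathcal E(t)$. If some geodesics avoid the support of $W$, uniform decay requires smoother data, and it is measured by
\[
\Nc(t)=\sup_{\|U\|_1\le1}\mathcal E(t)^{1/2},\qquad \|U\|_1^2=\|(1-\Delta)v_0\|_{L^2}^2+\|(1-\Delta)^{1/2}v_1\|_{L^2}^2 .
\]
Our aim is to find the asymptotics of $\Nc(t)$ and of $S(t)$ as $t\to\infty$.

Let $\Omega\subset X$ be a nonempty open set with smooth boundary, outward normal $\nu$, and $\overline\Omega\ne X$. We always assume that \emph{either $\overline\Omega$ contains no complete geodesic of $X$, or $X$ is an oriented negatively curved surface}. Put $r=\dist(x,\Omega)$. We also always assume that, for some $\beta\ge0$ and $C_0\ge1$,
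\begin{equation}\label{e:wass}
C_0^{-1}V(x)\le W(x,y)\le C_0V(x),\qquad V=\begin{cases}0&\text{on }\overline\Omega,\\ r^\beta&\text{on }X\setminus\overline\Omega,\end{cases}
\end{equation}
and we set
\[
\delta=\frac1{\beta+2},\qquad p=1+\delta,\qquad \alpha=\frac1p=\frac{\beta+2}{\beta+3}.
\]
By the \emph{strip} we mean the case $X=\Tb=\Rb/2\pi\Zb$, $\Omega=(-\sigma,\sigma)$, $0<\sigma<\pi$. The theorem of Datchev and Kleinhenz \cite{DK} says that $\Nc(t)\le Ct^{-\alpha}$ for the strip when $W=W(x)$. We first remove these two restrictions.

\begin{thm}\label{t:rate}
There is $C$ such that $C^{-1}t^{-\alpha}\le\Nc(t)\le Ct^{-\alpha}$ for all $t\ge1$.
\end{thm}

Our main results identify the leading term. Let $(\phi_j)_{j\ge1}$ be a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ on $\Omega$, extended by zero, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Let $(\psi_m)$ be an orthonormal eigenbasis of $-\Delta_Y$ with eigenvalues $k_m^2$; if $Y=\Tb$ we take $\psi_m=e^{imy}/\sqrt{2\pi}$ and $k_m=|m|$. For $k_m>0$ put
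\[
\omega_{jm}=(\lambda_j+k_m^2)^{1/2},\qquad e_{jm}=2^{-1/2}\big(\omega_{jm}^{-1}\phi_j\psi_m,\ i\phi_j\psi_m\big).
\]
The $e_{jm}$ and their complex conjugates are orthonormal in $\mathcal H$. Given complex numbers $\zeta_{jm}$, define
\[
S_\zeta(t)U=\sum_{j,m}e^{tz_{jm}}\av{U,e_{jm}}e_{jm}+e^{t\bar z_{jm}}\av{U,\bar e_{jm}}\bar e_{jm},\qquad z_{jm}=i\omega_{jm}-\zeta_{jm}k_m^{-p}.
\]
We will find $\zeta_{jm}$ such that
\begin{gather}
\sup_{\|U\|_1\le1}\|S(t)U-S_\zeta(t)U\|=o(t^{-\alpha}),\label{e:exp}\\
\Nc(t)=\sup_{j,m}k_m^{-1}\exp\big(-tk_m^{-p}\re\zeta_{jm}\big)+o(t^{-\alpha}).\label{e:sup}
\end{gather}

Say that $W$ has \emph{edge coefficient} $a\in C(\partial\Omega\times Y)$ if $W=(a(x',y)+o(1))r^\beta$ uniformly as $r\to0^+$, where $x'\in\partial\Omega$ is the point nearest to $x$. Write $\av a$ for the mean of $a$ over $Y$. On each Dirichlet eigenspace, choose the $\phi_j$ to diagonalize the form $\int_{\partial\Omega}\av a^{-\delta}|\partial_\nu\phi|^2$, and put
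\[
\mu_j=\int_{\partial\Omega}\av a^{-\delta}|\partial_\nu\phi_j|^2,\qquad c_\beta=\delta^{-2\delta}\frac{\Gamma(1+\delta)}{\Gamma(1-\delta)},\qquad \kappa=c_\beta e^{-i\pi\delta/2}.
\]

\begin{thm}\label{t:main}
Let $W$ have edge coefficient $a$. Suppose either that $a$ is independent of $y$, or that $Y=\Tb$ and $\beta>0$. Then \eqref{e:exp} and \eqref{e:sup} hold with $\zeta_{jm}=i\kappa\mu_j/2$, and
\begin{equation}\label{e:lim}
\lim_{t\to\infty}t^\alpha\Nc(t)=\Big(\frac{\alpha}{e\gamma}\Big)^{\alpha},
\end{equation}
where
\begin{equation}\label{e:gamma}
\gamma=\frac{c_\beta}2\sin\Big(\frac{\pi\delta}2\Big)\min_j\mu_j>0 .
\end{equation}
\end{thm}

In the setting of \cite{DK} no edge coefficient is needed. For the strip with $W=W(x)$, let $W_\pm(r)=W(\pm(\sigma+r))$ for $0<r\le\pi-\sigma$, and $W_\pm(r)=r^\beta$ for larger $r$. For $k>0$ define the Weyl functions
\[
L_\pm(k)=\Psi(0),\qquad\text{where }\Psi\in H^1(0,\infty),\quad \Psi''=ikW_\pm\Psi,\quad\Psi'(0)=-1 .
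\]

\begin{thm}\label{t:strip}
For the strip with $W=W(x)$, \eqref{e:exp} and \eqref{e:sup} hold with
\[
\zeta_{jm}=\frac{i\pi^2j^2}{8\sigma^3}\,k_m^\delta\big(L_+(k_m)+L_-(k_m)\big).
\]
If $W$ is even, then $t^\alpha\Nc(t)$ converges if and only if the limit
\begin{equation}\label{e:ces}
a=\lim_{r\to0^+}\frac{\beta+1}{r^{\beta+1}}\int_\sigma^{\sigma+r}W
\end{equation}
exists. In that case \eqref{e:lim} and \eqref{e:gamma} hold with this $a$.
\end{thm}

On the torus, Theorem \ref{t:main} leaves out the case that $\beta=0$ and $a$ depends on $y$. The limit still exists, but averaging gives the wrong answer.

\begin{thm}\label{t:jump}
Consider the strip with $Y=\Tb$ and $\beta=0$, and let $W$ have edge coefficient $a_\pm(y)$ at $x=\pm\sigma$. Then \eqref{e:lim} holds for some $\gamma>0$. If $a_\pm$ are smooth, then
\begin{equation}\label{e:jump}
\gamma\ge\frac{\pi^2}{8\sqrt2\,\sigma^3}\sum_\pm\big\langle a_\pm^{1/2}+(a_\pm')^2a_\pm^{-7/2}\big\rangle^{-1}.
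\end{equation}
In particular, \eqref{e:gamma} is false for $a_\pm=B(2+\cos y)$ with $B$ large.
\end{thm}

\subsection*{Remarks}
\begin{enumerate}
\item For the strip, $|\phi_j'(\pm\sigma)|^2=\pi^2j^2/4\sigma^3$, so \eqref{e:gamma} reads
\begin{equation}\label{e:gstrip}
\gamma=\frac{\pi^2c_\beta}{8\sigma^3}\sin\Big(\frac{\pi\delta}2\Big)\big(\av{a_+}^{-\delta}+\av{a_-}^{-\delta}\big).
\end{equation}
If $W$ is the indicator function of $\{|x|>\sigma\}$, this gives $t^{2/3}\Nc(t)\to(8\sqrt2/3e\pi^2)^{2/3}\sigma^2$. If $W=(2+\sin\log r)V$, then $t^\alpha\Nc(t)$ has no limit, by Theorem \ref{t:strip}.

\item The expansion \eqref{e:exp} also gives asymptotics for individual solutions. In Theorem \ref{t:main}, take the strip with $Y=\Tb$, and let $v_0=0$ and $v_1=\phi_1\sum_{m\ne0}m^{-1}\psi_m$. Apply \eqref{e:exp} to the terms with $|m|\le Rt^\alpha$, use contractivity for the others, and let $R\to\infty$. This gives
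\[
\mathcal E(t)\sim\sum_{m\neq0} m^{-2}e^{-2\gamma t|m|^{-p}}\sim2\Gamma(1+\alpha)(2\gamma t)^{-\alpha}.
\]

\item Outside the cases covered by Theorems \ref{t:main}--\ref{t:jump}, for instance when $a$ depends on $y$ and $\dim Y\ge2$, we obtain only Theorem \ref{t:rate}, and we do not know whether the limit exists.
\end{enumerate}

Polynomial decay on tori and partially rectangular domains was studied by Burq and Hitrik \cite{BH} and by Anantharaman and L\'eautaud \cite{AL}. For damping which is constant outside a strip, Nonnenmacher computed branches of eigenvalues in an appendix to \cite{AL}, and Stahn \cite{St} proved the matching rate $t^{-2/3}$. Kleinhenz \cite{K1} constructed quasimodes when $W=V$ near the edge, showing that the exponent of \cite{DK} is optimal. Kleinhenz and Wang \cite{KW} extended that exponent to $-1<\beta<0$. Dampings which are not translation invariant were treated by averaging in work of Sun \cite{Su}, Kleinhenz \cite{K2}, and Datchev, Kleinhenz and Prouff \cite{DKP}, under differentiability assumptions which exclude small $\beta$. Shin \cite{Sh} obtained resolvent bounds for rough invariant dampings which degenerate logarithmically, and eigenvalue asymptotics for a logarithmic cusp. These works concern the order of $\Nc(t)$ or the location of eigenvalues. To our knowledge the existence of the limit \eqref{e:lim} is new even for an indicator function.

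The formulas have the following interpretation. A wave of frequency $k$ traveling along $Y$ enters the damped region to a depth of about $\ell=k^{-\delta}$. It therefore sees a Dirichlet wall displaced by the complex distance $\kappa\av a^{-\delta}\ell$, and $\zeta_{jm}$ comes from Hadamard's variational formula for this displacement. Dependence on $y\in\Tb$ scatters the wave into modes of transverse wavelength $k^{-1/2}$. When $\beta>0$ this is much less than $\ell$ and the scattering is negligible. When $\beta=0$ the two scales agree, and scattered waves which bounce across the strip contribute to the leading term.

Several ingredients are borrowed. The cutoff at a frequency dependent scale in Lemma \ref{l:res} follows \cite{BH}, and the averaging corrector is a version of the normal form in \cite{Su}. The boundary layers are of the kind used in \cite{K1} and, for real potential wells, in \cite{BC,HM}. The criterion \eqref{e:ces} is modeled on Kasahara's Tauberian theorem for strings \cite{Ka}. The main new step, in Lemmas \ref{l:res} and \ref{l:red}, is to show that the boundary layer modes account for the whole semigroup to leading order.

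\section{Proof of Theorems \ref{t:rate} and \ref{t:main}}

We write $\|\cdot\|$ for the $L^2$ norm of a function and for the energy norm of a pair. The generator of $S(t)$ is $\Ac(v_0,v_1)=(v_1,\Delta v_0-Wv_1)$, and it has compact resolvent. It has no eigenvalues in $i\Rb$: an eigenvector would have $Wv_1=0$, hence $v_1=0$ by unique continuation, and hence $\Delta v_0=0$. For a contraction semigroup on a Hilbert space whose generator has no imaginary spectrum, Theorem 2.4 of \cite{BT} says that $\|(iq-\Ac)^{-1}\|\lesssim(1+|q|)^p$ implies
\begin{equation}\label{e:bt}
\|S(t)\Ac^{-1}\|\lesssim t^{-\alpha}.
\end{equation}
Since $\|\Ac U\|\lesssim\|U\|_1$, the upper bound in Theorem \ref{t:rate} will thus follow from Lemma \ref{l:res} below.

We start on $X$. For $E\in\Rb$ put $\xi=(1+|E|)^{1/2}$ and $\Lambda=\log(2+\max(E,0))$. If $r_0>0$ is small enough, then
\begin{equation}\label{e:obs}
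\|h\|\lesssim\Lambda\xi^{-1}\|(\Delta_X+E)h\|+\|h\|_{L^2(r>r_0)},\qquad h\in H^2(X),\ E\in\Rb .
\end{equation}
For $E\le-1$ this is clear, and for bounded $E$ it follows from compactness and unique continuation. Let $E$ be large. If $\overline\Omega$ contains no complete geodesic, then by compactness every sufficiently long geodesic meets $\{r>2r_0\}$. Then \eqref{e:obs}, even without $\Lambda$, follows from the resolvent bound under geometric control \cite[Section 5.3]{Z}. On a negatively curved surface \eqref{e:obs} follows from \cite[Theorem 2]{DJN}. We fix $r_0$ so small that, in addition, $(x',r)\in\partial\Omega\times[0,r_0]$ are coordinates on an exterior collar of $\partial\Omega$.

Put $\|F\|_*=\|(\xi^2-\Delta_X)^{-1/2}F\|$. The trace inequality gives
\begin{equation}\label{e:tr}
\|h(\cdot,r)\|^2_{L^2(\partial\Omega)}\lesssim\|h\|\,\|h\|_{H^1}\le\xi^{-1}\|(\xi^2-\Delta_X)^{1/2}h\|^2,\qquad 0\le r\le r_0 .
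\end{equation}

\begin{lem}\label{l:cross}
If $h\in H^1(X)$ vanishes for $r>r_0$, then $\|h\|\lesssim\Lambda\|(\Delta_X+E)h\|_*$. Moreover, $\|\partial_\nu\phi_j\|_{L^2(\partial\Omega)}\gtrsim\lambda_j^{1/8}$.
\end{lem}

\begin{proof}
Let $F=(\Delta_X+E)h$. Write $h=h_1+h_2$, where $h_1$ is the spectral projection of $h$ to $-\Delta_X\le2\xi^2$. Then $\|h_2\|\lesssim\|F\|_*$ and $\|(\Delta_X+E)h_1\|\lesssim\xi\|F\|_*$. The first claim follows by applying \eqref{e:obs} to $h_1$, which equals $-h_2$ for $r>r_0$.

For the second, take $h=\phi_j$ and $E=\lambda_j$. Then $F$ is $-\partial_\nu\phi_j$ times surface measure, so $\|F\|_*\lesssim\xi^{-1/2}\|\partial_\nu\phi_j\|_{L^2(\partial\Omega)}$ by \eqref{e:tr} and duality. Now use $\Lambda\lesssim\xi^{1/4}$.
\end{proof}

\begin{lem}\label{l:res}
For $q\in\Rb$ we have $\|(iq-\Ac)^{-1}\|\lesssim(1+|q|)^p$. Moreover, for each $\e>0$ there is $J$ with the following property. For $|q|$ large and all $F\in\mathcal H$, the vector $(iq-\Ac)^{-1}F$ lies within $\e|q|^p\|F\|$ of the span of the $e_{jm},\bar e_{jm}$ with $j\le J$ and $|k_m-|q||\le1$.
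\end{lem}

\begin{proof}
By conjugation we may assume $q$ is large and positive. Put $\ell=q^{-\delta}$ and $P=-\Delta+iqW-q^2$. Normalize $F=(F_0,F_1)$ so that $\|F\|=\ell$ and $\int F_0=0$. Then
\[
(iq-\Ac)^{-1}F=(v,iqv-F_0),\qquad Pv=F_1+(iq+W)F_0 .
\]
Let $\tilde F_0$ be the spectral projection of $F_0$ to $-\Delta\le q^2/4$, and put $u=v-iq(-\Delta-q^2)^{-1}\tilde F_0$. The subtracted term is $O(\ell/q)$ in $H^1$, and $q\|F_0-\tilde F_0\|\lesssim\ell$. Hence, with $f=Pu$,
\[
(iq-\Ac)^{-1}F=(u,iqu)+O(\ell),\qquad\|f\|\lesssim\ell,\qquad\|\nabla u\|^2=q^2\|u\|^2+\re\av{f,u}.
\]

Write $-iqWu=(qV)^{1/2}g$, with $g=0$ where $V=0$. By \eqref{e:wass},
\[
D^2:=\|(qV)^{1/2}u\|^2+\|g\|^2\lesssim q\int W|u|^2=\im\av{f,u}\lesssim\ell\|u\| .
\]
Because $V$ is independent of $y$, we can expand in the $\psi_m$ to get
\begin{equation}\label{e:mode}
(-\Delta_X-E_m)u_m=f_m+(qV)^{1/2}g_m,\qquad E_m=q^2-k_m^2 .
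\end{equation}
Here $D^2=\sum D_m^2$, where $D_m^2=\|(qV)^{1/2}u_m\|^2+\|g_m\|^2$.

Let $\chi=\chi_0(r/\ell)$, where $\chi_0\in C_c^\infty([0,2))$ equals $1$ on $[0,1]$. Then
\[
(-\Delta_X-E_m)(\chi u_m)=\chi f_m-2\operatorname{div}(u_m\nabla\chi)+G_m,\qquad G_m=u_m\Delta\chi+\chi(qV)^{1/2}g_m .
\]
Since $qV=\ell^{-2}(r/\ell)^\beta$ for $r>0$, we have
\[
\|(1-\chi)u_m\|\lesssim\ell D_m,\qquad\|u_m\nabla\chi\|\lesssim D_m,\qquad\|G_m\|\lesssim\ell^{-1}D_m .
\]
The function $G_m$ is supported in the exterior collar of width $2\ell$. Thus \eqref{e:tr} and duality give $\|G_m\|_*\lesssim(\ell/\xi_m)^{1/2}\|G_m\|$, where $\xi_m=(1+|E_m|)^{1/2}$. Lemma \ref{l:cross}, with $\Lambda\lesssim\min(\log q,\xi_m^{1/4})$, yields
\begin{equation}\label{e:key}
\|u_m\|\lesssim\|f_m\|+\big(\log q+\ell^{-1/2}\xi_m^{-1/4}\big)D_m .
\end{equation}
Squaring and summing gives $\|u\|^2\lesssim\ell^2+\|u\|$. So $\|u\|\lesssim1$ and $\|(iq-\Ac)^{-1}F\|\lesssim q=q^p\|F\|$, which is the first claim.

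For the second, fix $K\ge1$ and let $u^\flat=\sum_{\xi_m\le K}u_m\psi_m$. For large $q$ these terms have $|k_m-q|\le1$. Since $D^2\lesssim\ell$, using \eqref{e:key} and pairing \eqref{e:mode} with $u_m$ gives, as $q\to\infty$,
\[
\|u-u^\flat\|\lesssim K^{-1/4}+o(1),\qquad\|\nabla_xu^\flat\|\lesssim K,\qquad\|V^{1/2}u^\flat\|=o(1).
\]
Let $\pi_J$ be the orthogonal projection of $L^2(X)$ onto the span of $\phi_1,\dots,\phi_J$. There is $J$ such that
\[
\|(1-\pi_J)h\|\le K^{-2}\|h\|_{H^1}+J\|V^{1/2}h\|,\qquad h\in H^1(X).
\]
Otherwise counterexamples $h_J$ with $\|h_J\|_{H^1}=1$ would have a subsequence converging in $L^2$ to a function vanishing outside $\Omega$. Along it $(1-\pi_J)h_J\to0$, a contradiction.

Thus $\tilde u=\pi_Ju^\flat$ obeys $\|u-\tilde u\|\lesssim K^{-1/4}+o(1)$. Also $-\Delta u=q^2u+O(q)$ and $\|\nabla\tilde u\|^2=q^2\|\tilde u\|^2+O_K(1)$, so expanding the square gives
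\[
\|\nabla(u-\tilde u)\|^2=q^2\|u-\tilde u\|^2+O_K(q).
\]
For $K$ large, $(\tilde u,iq\tilde u)$ is the required approximation.
\end{proof}

We next reduce \eqref{e:exp} and \eqref{e:sup} to the construction of quasimodes. We will use the following energy inequality. If $(\partial_t^2+W\partial_t-\Delta)v=F+V^{1/2}G$ and $Z=(v,\partial_tv)$, then
\begin{equation}\label{e:en}
\sup_{0\le t\le T}\|Z(t)-S(t)Z(0)\|\lesssim\int_0^T\|F\|\,dt+\Big(\int_0^T\|G\|^2\,dt\Big)^{1/2},
\end{equation}
with a constant independent of $T$. Indeed, the difference $u$ between $v$ and the homogeneous solution has energy satisfying
\[
\mathcal E'=-2\|W^{1/2}\partial_tu\|^2+2\re\av{F+V^{1/2}G,\partial_tu}\le2\|F\|\mathcal E^{1/2}+C_0\|G\|^2 .
\]

For a family $(h_m)$ in $L^2(M)$, defined for $k_m$ large, put
\[
\bes{h_m}=\lim_{K\to\infty}\sup\Big\{\Big\|\sum_{k_m\ge K}c_mh_m\Big\|:\sum|c_m|^2\le1\Big\},
\]
the sums being finite. This quantity obeys the triangle inequality. Multiplying the $h_m$ by bounded scalars, or by one bounded function, increases it at most by the bound. By orthogonality, $\bes{h_m(x)\psi_m}=\limsup\|h_m\|$. When $Y=\Tb$ we likewise have, for every $K$,
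\begin{equation}\label{e:band}
\bes{\textstyle\sum_nh_{mn}(x)\psi_{m+n}}\le\sum_n\sup_{|m|\ge K}\|h_{mn}\| .
\end{equation}
From now on we abbreviate $k=k_m$ and $\ell=k^{-\delta}$, and for fixed $j$ we put
\[
P_m=-\Delta+ikW-k^2-\lambda_j-2i\zeta_{jm}\ell .
\]

\begin{lem}\label{l:red}
Suppose $\zeta_{jm}$ is bounded in $m$ for each $j$, and that $\gamma_j=\inf_m\re\zeta_{jm}$ is positive and tends to infinity. Suppose that for each $j$ and $\e>0$ there are $w_m\in H^2(M)$ with
\begin{gather}
\bes{w_m-\phi_j\psi_m}=\bes{k^{-1}\nabla(w_m-\phi_j\psi_m)}=0,\label{e:q1}\\
P_mw_m=\ell f_m+(k\ell V)^{1/2}g_m,\qquad\bes{f_m}+\bes{g_m}\le\e .\label{e:q2}
\end{gather}
Then \eqref{e:exp} and \eqref{e:sup} hold.
\end{lem}

\begin{proof}
Fix $R\ge1$ and put $K=R^2$. Take $J$ as in Lemma \ref{l:res} with $K^{-2p}$ in place of $\e$, and so large that $\gamma_j^{-\alpha}\le1/R$ for $j>J$. We let $T\to\infty$, and constants implicit in $\lesssim$ do not depend on $R$. Let $\Pi$ be the orthogonal projection onto the span of the $e_{jm},\bar e_{jm}$ with
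\[
j\le J,\qquad T^\alpha/2K\le k_m\le2KT^\alpha .
\]

1. We claim that
\begin{equation}\label{e:window}
\sup_{0\le t\le T}\big(\|(S(t)-S_\zeta(t))\Pi\|+\|\Pi(S(t)-S_\zeta(t))\|\big)\to0 .
\end{equation}
Fix $j\le J$. Let $U=\sum_mc_me_{jm}$ be a unit vector in the range of $\Pi$, and put
\[
v=2^{-1/2}\sum_mc_m\omega_{jm}^{-1}e^{tz_{jm}}w_m .
\]
By \eqref{e:q1}, $(v,\partial_tv)=S_\zeta(t)U+o(1)$ uniformly in $t\ge0$ and in $U$. The operator $z_{jm}^2+z_{jm}W-\Delta$ differs from $P_m$ by a combination of $1$ and $W$ with coefficients $O(1/k)=o(\ell)$. Also $\ell/k\le(2K)^p/T$. So \eqref{e:q2} shows that, for large $T$, \eqref{e:en} applies with
\[
\|F\|\lesssim\e K^pT^{-1},\qquad\|G\|\lesssim\e K^{p/2}T^{-1/2}.
\]
Since $\e$ is arbitrary, and $S$ and $S_\zeta$ commute with conjugation, the first term in \eqref{e:window} tends to zero. In particular $\|(1-\Pi)S(t)\Pi\|\to0$.

Now $S(t)^*=\mathcal IS(t)\mathcal I$, where $\mathcal I(v_0,v_1)=(v_0,-v_1)$ commutes with $\Pi$. Hence also $\|\Pi S(t)(1-\Pi)\|\to0$, and \eqref{e:window} follows.

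2. Let $\|U\|_1\le1$. Write $U=U'+U''$, where $U'=(v_0',v_1')$ is the spectral projection to $\sqrt{-\Delta}\le T^\alpha/R$. Then $\|U''\|\le RT^{-\alpha}$, and
\[
S(T)U'=\big(S(T/2)\Ac^{-1}\big)^2\Ac(v_1',\Delta v_0')-S(T/2)\Ac^{-1}S(T/2)(0,Wv_1').
\]
Here $\|\Ac(v_1',\Delta v_0')\|\lesssim1+T^\alpha/R$. The vectors $(0,Wv_1')$ lie in a fixed compact subset of $\mathcal H$, on which $S(T/2)\to0$ uniformly by \eqref{e:bt}. Using \eqref{e:bt} again,
\begin{equation}\label{e:low}
T^\alpha\|S(T)U'\|\lesssim R^{-1}+o(1).
\end{equation}

To treat $S_\zeta$, note that
\[
\sum_{j,m}k_m^2\big(|\av{U,e_{jm}}|^2+|\av{U,\bar e_{jm}}|^2\big)\le\|\sqrt{-\Delta_Y}\,U\|^2\le\|U\|_1^2,
\]
and that, with $u=k_mT^{-\alpha}$,
\begin{equation}\label{e:tails}
T^\alpha k_m^{-1}|e^{Tz_{jm}}|\le u^{-1}e^{-\gamma_ju^{-p}}\lesssim\min(u,u^{-1},\gamma_j^{-\alpha}).
\end{equation}
Consequently
\begin{equation}\label{e:modtail}
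T^\alpha\|S_\zeta(T)U'\|+T^\alpha\|S_\zeta(T)(1-\Pi)U''\|\lesssim R^{-1}.
\end{equation}

3. Take a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. Put $Z(t)=T^\alpha\chi(t/T)S(t)U''$ and $H=(\partial_t-\Ac)Z$. For large $T$,
\[
\int\|H\|^2dt\lesssim R^2T^{-1},\qquad\int\|\partial_tZ\|^2dt\lesssim T^{1+2\alpha},\qquad\hat Z(q)=(iq-\Ac)^{-1}\hat H(q).
\]
We estimate $(1-\Pi)\hat Z(q)$ in three ranges. For $|q|>KT^\alpha$ we use the bound on $\partial_tZ$. For $|q|<T^\alpha/K$ we use the first part of Lemma \ref{l:res}, and in between we use the second part. Plancherel's theorem gives
\[
\frac1T\int\|(1-\Pi)Z\|^2dt\lesssim K^{-2}+R^2K^{-2p}\lesssim R^{-2}.
\]
So there is $t_0\in(0,T)$ with $\|(1-\Pi)S(t_0)U''\|\lesssim R^{-1}T^{-\alpha}$. Up to an error of this size, $S(T)U''$ equals $S(T-t_0)\Pi S(t_0)U''$. By \eqref{e:window}, the latter is $S_\zeta(T)\Pi U''+o(T^{-\alpha})$. Together with \eqref{e:low} and \eqref{e:modtail}, this gives
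\[
T^\alpha\|S(T)U-S_\zeta(T)U\|\lesssim R^{-1}+o(1),
\]
uniformly in $U$. Letting $R\to\infty$ proves \eqref{e:exp}.

4. The upper bound in \eqref{e:sup} follows from \eqref{e:exp} and the inequality preceding \eqref{e:tails}. For the lower bound, by \eqref{e:tails} it is enough to consider finitely many $j$, and $k_m\to\infty$. Take $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|=1$, and let
\begin{equation}\label{e:test}
U=2^{-1/2}(k^{-1}\varphi\psi_m,\ i\varphi\psi_m).
\end{equation}
Then $\|U\|_1=(1+o(1))k$ and $\|U-e_{jm}\|=\|\varphi-\phi_j\|+o(1)$. Since $\|S_\zeta(T)U\|\ge|e^{Tz_{jm}}\av{U,e_{jm}}|$, and $\varphi$ can be arbitrarily close to $\phi_j$, the lower bound follows from \eqref{e:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:cross}, $0<\mu_j\to\infty$. By Weyl's law, the ratio of consecutive values of $k_m$ tends to $1$. Also $k^{-1}\exp(-\gamma tk^{-p})$ has maximum $(\alpha/e\gamma t)^\alpha$, attained only at $k=(\gamma t/\alpha)^\alpha$. Hence \eqref{e:sup} implies \eqref{e:lim}, and it remains to construct the quasimodes of Lemma \ref{l:red}.

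Fix $j$ and drop it from the notation, so that $-2i\zeta=\kappa\mu$. For small $\e$, choose a smooth $b$ with $|b-a|\le\e$. We take $b$ independent of $y$ if $a$ is, and a trigonometric polynomial in $y$ otherwise.

Let $\Psi$ be the multiple of $\sqrt s\,K_\delta(2\delta e^{i\pi/4}s^{1/(2\delta)})$ with $\Psi'(0)=-1$, where $K_\delta$ is the modified Bessel function. It solves $\Psi''=is^\beta\Psi$ and decays rapidly with its derivatives as $s\to\infty$. The expansion of $K_\delta$ at zero gives $\Psi(0)=\kappa$. Put
\[
\Phi(x',s)=-\partial_\nu\phi(x')\av b^{-\delta}\Psi(\av b^\delta s).
\]
Then $\partial_s^2\Phi=i\av bs^\beta\Phi$ and $\partial_s\Phi(\cdot,0)=\partial_\nu\phi$. The derivatives of $\Phi$ of order at most two are bounded and rapidly decaying in $s$.

Let $Q_b$ be the operator on the $\lambda$-eigenspace whose quadratic form is $\int_{\partial\Omega}\av b^{-\delta}|\partial_\nu\cdot|^2$, so that $Q_b\phi=\mu\phi+O(\e)$. By Green's formula and the Fredholm alternative, there is $\theta\in C^\infty(\overline\Omega)$ with
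\[
(-\Delta_X-\lambda)\theta=-\kappa Q_b\phi,\qquad\theta|_{\partial\Omega}=\Phi(\cdot,0)=-\kappa\av b^{-\delta}\partial_\nu\phi .
\]

Write the volume form on the collar as $\rho^2dx'dr$, with $\rho=1$ at $r=0$. Then $\rho\Delta_X\rho^{-1}-\partial_r^2$ has smooth coefficients and contains no $r$ derivatives. Take $\chi\in C_c^\infty([0,r_0))$ equal to $1$ near $0$, and $\eta\in C_c^\infty([0,\infty))$ equal to $s$ near $0$. With $s=r/\ell$, define
\begin{equation}\label{e:w}
w_m=\psi_m\times\begin{cases}\phi+\ell\theta&\text{in }\Omega,\\ \chi(r)\rho^{-1}\big(\ell\Phi(x',s)+\ell^2\theta_1(x')\eta(s)\big)&\text{outside }\Omega,\end{cases}
\end{equation}
where $\theta_1=(\partial_\nu\theta+\theta\,\partial_r\rho)|_{\partial\Omega}$. The values and the normal derivatives match on $\partial\Omega$, so $w_m\in H^2(M)$. The factor multiplying $\psi_m$ tends to $\phi$ in $L^2(X)$ and is bounded in $H^1(X)$. This gives \eqref{e:q1}.

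In $\Omega$ we have
\[
P_mw_m=\big(\ell\kappa(\mu-Q_b)\phi+\ell^2\kappa\mu\theta\big)\psi_m,
\]
which contributes $O(\e)$ to $\bes{f_m}$. Outside $\Omega$, consider the terms coming from $\rho\Delta_X\rho^{-1}-\partial_r^2$, from $\lambda-\kappa\mu\ell$, and from derivatives of $\chi$. They are $\psi_m$ times functions of size $O(\ell^{3/2})$ in $L^2(X)$, so they contribute nothing to $\bes{f_m}$. Since $kV=\ell^{-2}s^\beta$, the remaining terms equal $(k\ell V)^{1/2}g_m$, where
\begin{equation}\label{e:g}
g_m=\ell^{-1/2}\chi\rho^{-1}\Big(i\big(\tfrac WV-\av b\big)s^{\beta/2}\Phi+\ell\theta_1\big(i\tfrac WVs^{\beta/2}\eta-s^{-\beta/2}\eta''\big)\Big)\psi_m .
\end{equation}
The factor $\ell^{-1/2}$ is compensated by $dr=\ell\,ds$. As $\eta''$ vanishes near $0$, the $\theta_1$ term contributes nothing to $\bes{g_m}$. For small $r$ we have $|W/V-b|\le2\e$, and $\|s^{\beta/2}\Phi\|_{L^2(dx'ds)}$ is bounded independently of $\e$. So the part of \eqref{e:g} containing $W/V-b$ contributes $O(\e)$. If $a$ is independent of $y$, then $b=\av b$, and we have \eqref{e:q2} with $C\e$ in place of $\e$.

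If $Y=\Tb$ and $\beta>0$, we must still remove the part containing $b-\av b$. Write $b-\av b=\partial_yb_1$, with $b_1$ a trigonometric polynomial in $y$. Choose $H\in C_c^\infty(\partial\Omega\times(0,\infty))$ with $\|s^{\beta/2}\Phi-s^{-\beta/2}H\|_{L^2(dx'ds)}\le\e$, and add to $w_m$ the corrector
\[
\tilde w_m=\frac1{2m\ell}\,\rho^{-1}b_1H(x',s)\psi_m .
\]
This preserves \eqref{e:q1}. Since $(-\partial_y^2-k^2)(b_1\psi_m)=(-2im\,\partial_yb_1-\partial_y^2b_1)\psi_m$, we have
\[
P_m\tilde w_m=-i\ell^{-1}\rho^{-1}(b-\av b)H\psi_m+O(k^{-1}\ell^{-3}).
\]
The remainder is supported where $s$ lies in a fixed compact subset of $(0,\infty)$. It is a finite sum of terms $h_{mn}(x)\psi_{m+n}$, some multiplied by $W/V$, with $n$ bounded. By \eqref{e:band} it contributes nothing to $\bes{g_m}$, because $k^{-1}\ell^{-2}=\ell^\beta\to0$. The first term replaces $(b-\av b)s^{\beta/2}\Phi$ in \eqref{e:g} by $(b-\av b)(s^{\beta/2}\Phi-s^{-\beta/2}H)$, which contributes $O(\e)$. This again gives \eqref{e:q2}.
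\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Only the lower bound remains. Since $\Nc$ is nonincreasing, it is enough to prove it at large times $T$. Take $z_{1m}$ and the quasimodes \eqref{e:w} belonging to the damping $V$, with $j=1$ and $b=1$. They obey $\|V^{1/2}w_m\|\lesssim k^{-p/2}$. Thus $v=2^{-1/2}\omega_{1m}^{-1}e^{tz_{1m}}w_m$ satisfies the hypothesis of \eqref{e:en} for the damping $W$, with $\|F\|\lesssim k^{-p}$ and $\|G\|\lesssim k^{-p/2}$. Here the term $(W-V)\partial_tv$ is included in $V^{1/2}G$.

Fix a large $R$ and choose $k_m\in[RT^\alpha,2RT^\alpha]$. Then \eqref{e:en} gives $\|S(T)e_{1m}\|\ge1/2$ for large $T$. Take $U$ as in \eqref{e:test} with $\|U-e_{1m}\|\le1/4$. Then $\|S(T)U\|\ge1/4$ and $\|U\|_1\lesssim T^\alpha$.
\end{proof}

\section{Proof of Theorem \ref{t:strip}}

Let $\mathcal W$ be the set of functions $w$ on $(0,\infty)$ with $C_0^{-1}s^\beta\le w\le C_0s^\beta$. Under weak-$*$ convergence of $w/s^\beta$ it is compact and metrizable. For $w\in\mathcal W$, the Lax--Milgram lemma gives a solution of
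\[
\Psi_w''=iw\Psi_w,\qquad\Psi_w'(0)=-1,\qquad\int_0^\infty|\Psi_w'|^2+s^\beta|\Psi_w|^2\lesssim1 .
\]
It is bounded in $H^1$. It is the only $H^1$ solution, since the Wronskian of two such solutions is constant and integrable.

Put $\mathfrak m(w)=\Psi_w(0)$. If $w_n\to w$, then subsequences of $\Psi_{w_n}$ converge weakly and locally uniformly, and every limit is $\Psi_w$. So $\mathfrak m$ is continuous. Integration by parts gives $-\im\mathfrak m(w)=\int w|\Psi_w|^2>0$. By compactness,
\begin{equation}\label{e:m}
1\lesssim-\im\mathfrak m(w)\le|\mathfrak m(w)|\lesssim1 .
\end{equation}
The functions $W_\pm^\ell(s)=\ell^{-\beta}W_\pm(\ell s)$ belong to $\mathcal W$, and $k^\delta L_\pm(k)=\mathfrak m(W_\pm^\ell)$. So $\zeta_{jm}$ has the bounds required in Lemma \ref{l:red}.

We use \eqref{e:w} with $\rho=1$ and $\Phi(\pm\sigma,s)=-\partial_\nu\phi_j(\pm\sigma)\Psi_{W_\pm^\ell}(s)$. We take $\theta$ orthogonal to $\phi_j$ and solving
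\begin{equation}\label{e:theta}
-\theta''-\lambda_j\theta=2i\zeta_{jm}\phi_j,\qquad\theta(\pm\sigma)=\Phi(\pm\sigma,0).
\end{equation}
The solvability condition is $2i\zeta_{jm}=\sum_\pm\Phi(\pm\sigma,0)\partial_\nu\phi_j(\pm\sigma)$, which is our definition of $\zeta_{jm}$. Now $\theta$ depends on $k$, but it is bounded in $C^2$.

The residual is computed as before, with two changes. The $\Phi$ term in \eqref{e:g} is absent, since $\Phi$ solves the exact equation. The terms with derivatives of $\chi$ are $O(\ell^{1/2})$ in $L^2$ and are supported where $V\gtrsim1$, so they can be put into $g_m$ at a cost of $O(k^{-1/2})$. Hence $\bes{f_m}=\bes{g_m}=0$, and Lemma \ref{l:red} proves the first assertion.

Now let $W$ be even. Condition \eqref{e:ces} says exactly that $W_+^\ell\to as^\beta$ in $\mathcal W$ as $\ell\to0$. For $w\in\mathcal W$ and $u>0$, put
\[
h_w(u)=-\frac{\pi^2}{4\sigma^3u}\im\mathfrak m(uw).
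\]
If $w=as^\beta$, then $\mathfrak m(uw)=\kappa(ua)^{-\delta}$, so $h_w(u)=\gamma u^{-p}$ with $\gamma$ as in \eqref{e:gstrip}.

Suppose $t_n\to\infty$, $\ell_n=t_n^{-\alpha\delta}$, and $W_+^{\ell_n}\to w$. For $k=ut_n^\alpha$, scaling gives $t_nL_+(k)/k=\mathfrak m(uW_+^{\ell_n})/u$. This converges to $\mathfrak m(uw)/u$ locally uniformly in $u>0$, by the continuity of $\mathfrak m$ (with $C_0$ enlarged). So \eqref{e:sup}, \eqref{e:tails}, and Weyl's law give
\begin{equation}\label{e:sub}
t_n^\alpha\Nc(\tau t_n)\to\max_{u>0}u^{-1}e^{-\tau h_w(u)}\qquad\text{for each }\tau>0 .
\end{equation}
The maximum is attained because $h_w$ is continuous and comparable to $u^{-p}$, by \eqref{e:m} and scaling. In particular, \eqref{e:ces} implies \eqref{e:lim} and \eqref{e:gamma}.

Conversely, suppose $t^\alpha\Nc(t)$ converges. The limit is positive by Theorem \ref{t:rate}, so we may define $\gamma$ by \eqref{e:lim}, and then $a$ by \eqref{e:gstrip}. Let $w$ be any limit point of $W_+^\ell$ as $\ell\to0$. By \eqref{e:sub},
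\[
\max_{u>0}u^{-1}e^{-\tau h_w(u)}=\max_{u>0}u^{-1}e^{-\tau\gamma u^{-p}}\qquad\text{for all }\tau>0 .
\]
The right side is attained only at $u_\tau=(\gamma\tau/\alpha)^\alpha$, which ranges over $(0,\infty)$. Testing the left side at $u_\tau$ shows that $h_w(u)\ge\gamma u^{-p}$ for all $u$. But then the left side too can be attained only at $u_\tau$, with $h_w(u_\tau)=\gamma u_\tau^{-p}$. Therefore $h_w=h_{as^\beta}$.

We finish using Krein's theorem on strings \cite[Section 1]{KoW}. For a string with positive density $w$, it states that the Weyl function has the form
\[
\mathfrak m(uw)=\int_{[0,\infty)}\frac{d\varrho(\lambda)}{\lambda+iu},
\]
where $\varrho$ is a positive measure with $\int(1+\lambda)^{-1}d\varrho<\infty$, and that $\varrho$ determines $w$. Now $h_w(u)$ is a fixed multiple of $\int(\lambda^2+u^2)^{-1}d\varrho(\lambda)$, so it determines $\varrho$ by Stieltjes inversion. Hence $w=as^\beta$. Since $\mathcal W$ is compact, $W_+^\ell\to as^\beta$, which is \eqref{e:ces}. \qed

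\section{Proof of Theorem \ref{t:jump}}

Here $\ell=k^{-1/2}$. In the first three steps we assume that $a_\pm$ are smooth. We treat $m=k>0$; for $m<0$ one replaces $a_\pm(y)$ by $a_\pm(-y)$. Integrals in $y$ are taken with respect to $dy/2\pi$, a subscript $n$ denotes a Fourier coefficient in $y$, and $D_y=-i\partial_y$.

1. \emph{The boundary layer.} Fix $j$, and let $d=(\partial_\nu\phi_j(\sigma),\partial_\nu\phi_j(-\sigma))$ and $\mathbf a=\operatorname{diag}(a_+,a_-)$. Let $\vartheta=(\vartheta_n)_{n<0}$ range over a countable product of circles, with the product topology. Define two-dimensional spaces $\mathcal L_n$ of pairs $(u,u')\in\Cb^2\times\Cb^2$ by
\begin{align*}
u'&=\sqrt{2n}\,u,&&n\ge0,\\
u'+i\sqrt{2|n|}\,u&=-e^{i\vartheta_n}\begin{pmatrix}0&1\\1&0\end{pmatrix}\big(u'-i\sqrt{2|n|}\,u\big),&&n<0 .
\end{align*}
On each $\mathcal L_n$ the inner product $\av{u',u}$ is real. We seek $\Phi=(\Phi_+,\Phi_-)$ on $[0,\infty)_s\times\Tb_y$ with
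\begin{equation}\label{e:cell}
\partial_s^2\Phi=(2D_y+i\mathbf a)\Phi,\qquad\Phi_0'(0)=d,\qquad(\Phi_n(0),\Phi_n'(0))\in\mathcal L_n\ \text{ for }n\ne0 .
\end{equation}

Let $A$ be a diagonal periodic primitive of $\mathbf a-\av{\mathbf a}$. Then $2D_y+i\mathbf a=e^{A/2}(2D_y+i\av{\mathbf a})e^{-A/2}$. Taking square roots with positive real part, put
\[
\Phi=e^{A/2}e^{-s\sqrt{2D_y+i\av{\mathbf a}}}e^{-A/2}h,\qquad\mathsf N=e^{A/2}\sqrt{2D_y+i\av{\mathbf a}}\,e^{-A/2},\qquad\mathsf N_0=\sqrt{2D_y+i}.
\]
Then $\Phi$ solves the differential equation, with Cauchy data $(h,-\mathsf Nh)$. If $h$ is smooth, then $\Phi$ is a Schwartz function, because $\re\sqrt{2n+i\av{a_\pm}}\gtrsim(1+|n|)^{-1/2}$. The square roots are pseudodifferential operators of order $1/2$, and $\mathsf N-\mathsf N_0$ has order $-1/2$. In particular it is bounded on every Sobolev space.

On $\mathcal L_n$ we have $|\av{u'+\sqrt{2n+i}\,u,u}|\gtrsim(1+|n|)^{1/2}|u|^2$, by taking the real part if $n\ge0$ and the imaginary part if $n<0$. So $\mathcal L_n$ is given by an equation
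\[
u=G_n(u'+\sqrt{2n+i}\,u),\qquad\|G_n\|\lesssim(1+|n|)^{-1/2},
\]
with $G_n$ continuous in $\vartheta$. If $G$ is the Fourier multiplier $(G_n)$, the boundary conditions in \eqref{e:cell} become
\begin{equation}\label{e:fred}
\big(I+G(\mathsf N-\mathsf N_0)\big)h=-Gd .
\end{equation}
The operator $G$ gains half a derivative, so solutions of \eqref{e:fred} are smooth. On every Sobolev space $G$ is compact and norm continuous in $\vartheta$. Pairing \eqref{e:cell} with $\Phi$ and taking imaginary parts gives
\begin{equation}\label{e:flux}
\|\mathbf a^{1/2}\Phi\|^2=\im(h_0\cdot d).
\end{equation}
With $d$ replaced by $0$, this shows that the operator in \eqref{e:fred} is injective, and hence invertible. We conclude that \eqref{e:cell} has a Schwartz solution which is continuous in $\vartheta$.

Put $\zeta_j(\vartheta)=-\frac i2h_0\cdot d$. By \eqref{e:flux}, $\re\zeta_j(\vartheta)=\frac12\|\mathbf a^{1/2}\Phi\|^2>0$. Up to sign, $d$ is $j$ times one of two fixed vectors. So compactness gives $j^2\lesssim\re\zeta_j(\vartheta)\le|\zeta_j(\vartheta)|\lesssim j^2$.

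2. \emph{Quasimodes.} Let $\zeta_{jm}=\zeta_j(\vartheta)$, where $\vartheta_n=2\sigma\sqrt{2|n|k}$. For a large integer $n_0$, we construct $w_m=\sum_{|n|\le n_0}w_{mn}(x)\psi_{m+n}$.

In $\Omega$, take $w_{m0}=\phi_j+\ell\theta$, where $\theta$ solves the equation in \eqref{e:theta} with boundary values $h_0$. This is possible since $2i\zeta_{jm}=h_0\cdot d$. For $n\ne0$, take $w_{mn}=\ell u_n$, where $u_n$ is a solution of
\[
u_n''=(2kn+n^2-\lambda_j)u_n,
\]
bounded uniformly in $k$, whose data $(u_n,\ell\partial_\nu u_n)$ at $\pm\sigma$ equal $(\Phi_n(0),\Phi_n'(0))+O(\ell)$. For $n>0$, use the two exponentials which decay away from the endpoints. For $n<0$, note that our choice of $\vartheta_n$ makes $\mathcal L_n$ exactly the space of data of combinations of $e^{\pm ix\sqrt{2|n|k}}$. The true wavenumber differs from $\sqrt{2|n|k}$ by $O(\ell)$, so $u_n$ exists in this case too.

Outside $\Omega$, near $\pm\sigma$, take
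\[
w_{mn}=\chi(r)\big(\ell\Phi_{\pm,n}(s)+\ell^2\eta_{\pm,n}(s)\big),\qquad s=r/\ell .
\]
Here the $\eta_{\pm,n}$ are supported in $[0,1]$, bounded in $C^2$, and chosen so that $w_{mn}\in H^2(\Tb)$. Then \eqref{e:q1} holds by \eqref{e:band}.

In $\Omega$ the residual $P_mw_m$ is $O(\ell^2)$, so it contributes nothing to $\bes{f_m}$. Let $\tilde\Phi$ be the truncation of $\Phi$ to $|n|\le n_0$. Outside $\Omega$, up to terms which contribute nothing to $\bes{g_m}$, we have
\[
g_m=\ell^{-1/2}\chi\Big((-\partial_s^2+2D_y+ia_\pm)(\tilde\Phi_\pm-\Phi_\pm)+i(W-a_\pm)\tilde\Phi_\pm\Big)\psi_m .
\]
The second term contributes nothing, since $W-a_\pm\to0$ as $r\to0$. As $n_0\to\infty$, we have $\tilde\Phi\to\Phi$ in the Schwartz topology, uniformly in $\vartheta$. So by \eqref{e:band} the first term contributes at most $\e$ when $n_0$ is large. Thus Lemma \ref{l:red} applies.

For each $j$ and each sign of $m$, the number $\re\zeta_{jm}$ is the value at $\sqrt k$ of a Bohr almost periodic function, namely a continuous function on a compact torus composed with a linear flow. Let $\gamma>0$ be the infimum of all values of all these functions. An almost periodic function is uniformly continuous, and comes within $\e$ of its infimum in every interval of some fixed length. Since $\sqrt{k+1}-\sqrt k\to0$, we can choose, as $t\to\infty$, a bounded $j$ and an $m$ with
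\begin{equation}\label{e:opt}
k_m\sim(\gamma t/\alpha)^\alpha,\qquad\re\zeta_{jm}\to\gamma .
\end{equation}
Now \eqref{e:sup} gives \eqref{e:lim}.

3. \emph{Proof of \eqref{e:jump}.} Let $\varphi(u)=e^{-u/\sqrt2}\big(\cos(u/\sqrt2)+\sin(u/\sqrt2)\big)$. Then
\[
\varphi(0)=1,\qquad\varphi'(0)=0,\qquad\int_0^\infty\varphi^2+(\varphi'')^2=\sqrt2,\qquad\int_0^\infty u^2(\varphi')^2\le\sqrt2 .
\]
Write $a=a_\pm$ and $u=s\sqrt{a(y)}$. Multiply the equation for $\Phi_\pm$ by $\varphi(u)$ and integrate by parts, to get
\[
d_\pm=\iint a\,\Phi_\pm\Big(\varphi''(u)-i\big(\varphi(u)+a'a^{-2}u\varphi'(u)\big)\Big).
\]
Apply the Cauchy--Schwarz inequality. The cross term vanishes because $\av{a'a^{-3/2}}=0$, and we obtain
\[
\frac{\pi^2j^2}{4\sigma^3}=d_\pm^2\le\sqrt2\,\big\langle a^{1/2}+(a')^2a^{-7/2}\big\rangle\,\|a^{1/2}\Phi_\pm\|^2 .
\]
Since $\re\zeta_j=\frac12\|\mathbf a^{1/2}\Phi\|^2$, this proves \eqref{e:jump}.

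For $a=B(2+\cos y)$, the difference $\av a^{1/2}-\av{a^{1/2}}$ is a positive multiple of $B^{1/2}$, whereas $\av{(a')^2a^{-7/2}}=O(B^{-3/2})$. So for large $B$ the right side of \eqref{e:jump} exceeds that of \eqref{e:gstrip}.

4. \emph{Continuous edge coefficients.} Given a small $\e$, choose smooth $\tilde a_\pm$ with $|\tilde a_\pm/a_\pm-1|\le\e$. Multiply $W$ by $\tilde a_\pm/a_\pm$ near $\pm\sigma$ to get a damping $\tilde W$. Let $\tilde S$ be its solution operator, and let $\tilde c$ be its limit \eqref{e:lim}. Solutions damped by $\tilde W$ obey $\int_0^\infty\|V^{1/2}\partial_tv\|^2dt\lesssim\|U\|^2$. So \eqref{e:en} gives $\|S(t)-\tilde S(t)\|\le C\e$ for all $t$, with $C$ independent of $\e$.

Split $U=U'+U''$ as in the proof of Lemma \ref{l:red}. The bound \eqref{e:low} used only \eqref{e:bt}, so it holds for $W$. Comparing $S$ with $\tilde S$ on $U''$ then gives
\[
\limsup t^\alpha\Nc(t)\le\tilde c+C\e R+C/R .
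\]
On the other hand, take the data \eqref{e:test}, with $j,m$ as in \eqref{e:opt} for $\tilde W$, and with the profile in $x$ close enough to $\phi_j$. For large $t$ they obey $\|\tilde S(t)U\|\ge e^{-\alpha}-\e$, while $\|U\|\to1$ and $t^\alpha/\|U\|_1\to e^\alpha\tilde c$. Hence
\[
\liminf t^\alpha\Nc(t)\ge(1-C\e)\tilde c .
\]
Letting $\e\to0$ and then $R\to\infty$ shows that $t^\alpha\Nc(t)$ converges. The limit is positive and finite by Theorem \ref{t:rate}. \qed

\begin{thebibliography}{DJN22}

\bibitem[AL14]{AL} N. Anantharaman and M. L\'eautaud, Sharp polynomial decay rates for the damped wave equation on the torus, with an appendix by S. Nonnenmacher, \emph{Anal. PDE} 7 (2014).

\bibitem[BC02]{BC} V. Bruneau and G. Carbou, Spectral asymptotic in the large coupling limit, \emph{Asymptot. Anal.} 29 (2002).

\bibitem[BH07]{BH} N. Burq and M. Hitrik, Energy decay for damped wave equations on partially rectangular domains, \emph{Math. Res. Lett.} 14 (2007).

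\bibitem[BT10]{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010).

\bibitem[DJN22]{DJN} S. Dyatlov, L. Jin, and S. Nonnenmacher, Control of eigenfunctions on surfaces of variable curvature, \emph{J. Amer. Math. Soc.} 35 (2022).

\bibitem[DK20]{DK} K. Datchev and P. Kleinhenz, Sharp polynomial decay rates for the damped wave equation with H\"older-like damping, \emph{Proc. Amer. Math. Soc.} 148 (2020); arXiv:1908.05631.

\bibitem[DKP25]{DKP} K. Datchev, P. Kleinhenz, and A. Prouff, Geometry of wave damping on the torus, arXiv:2509.05239.

\bibitem[HM25]{HM} P. Hintz and A. Moser, The asymptotic behavior of simple eigenvalues of particle-in-well systems, arXiv:2508.13545.

\bibitem[Kas75]{Ka} Y. Kasahara, Spectral theory of generalized second order differential operators and its applications to Markov processes, \emph{Japan. J. Math.} 1 (1975).

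\bibitem[Kle19]{K1} P. Kleinhenz, Stabilization rates for the damped wave equation with H\"older-regular damping, \emph{Comm. Math. Phys.} 369 (2019).

\bibitem[Kle25]{K2} P. Kleinhenz, Sharp energy decay rates for the damped wave equation on the torus via non-polynomial derivative bound conditions, arXiv:2502.09745.

\bibitem[KW22]{KW} P. Kleinhenz and R. P. T. Wang, Sharp polynomial decay for polynomially singular damping on the torus, arXiv:2210.15697.

\bibitem[KW82]{KoW} S. Kotani and S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, in \emph{Functional Analysis in Markov Processes}, Lecture Notes in Math. 923, Springer, 1982.

\bibitem[Shi26]{Sh} H. Shin, From rough local mass to logarithmic spectral ladders for damped waves, arXiv:2606.15218.

\bibitem[Sta17]{St} R. Stahn, Optimal decay rate for the wave equation on a square with constant damping on a strip, \emph{Z. Angew. Math. Phys.} 68 (2017).

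\bibitem[Sun23]{Su} C. Sun, Sharp decay rate for the damped wave equation with convex-shaped damping, \emph{Int. Math. Res. Not.} (2023); arXiv:2106.11782.

\bibitem[Zwo12]{Z} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
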